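\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Teo}{Theorem}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\bj}{\overline{\jmath}}
\newcommand{\tl}{\mathtt l}
\newcommand{\tw}{\mathtt w}
\newcommand{\tc}{\mathtt c}
\newcommand{\ta}{\mathtt a}
\newcommand{\tk}{\mathtt k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
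\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sO}{\mathsf O}
\newcommand{\sE}{\mathsf E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[KAM tori for the DP equation on arbitrary sites]{KAM tori for the Degasperis-Procesi equation: arbitrary tangential sites and the optimal order of the perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct small, linearly stable, quasi-periodic solutions for quasi-linear Hamiltonian perturbations of the dispersive Degasperis-Procesi equation on the circle. They bifurcate from \emph{every} finite set of Fourier modes, for \emph{every} smooth Hamiltonian density $f(u)=O(u^5)$, and their amplitudes have density one at the origin. The order five is optimal. Feola, Giuliani and Procesi had obtained such solutions for $f=O(u^9)$ and for large modes forming a narrow wave packet. For quartic densities we still find invariant tori of every dimension. The proof does not use the constants of motion of the Degasperis-Procesi equation. Its main points are a $3$-adic proof of the non-degeneracy conditions and the treatment, by means of a Hill operator, of a resonance at high frequencies.
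\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main result}

This paper is about small amplitude quasi-periodic solutions of the perturbed Degasperis-Procesi (DP) equation
\begin{equation}\label{DP}
u_t-u_{xxt}+u_{xxx}-4u_x-uu_{xxx}-3u_xu_{xx}+4uu_x=(4-\partial_{xx})\partial_x f'(u),
\end{equation}
where $x\in\T:=\R/2\pi\Z$, the real function $u$ has zero average in $x$, and
\begin{equation}\label{density}
f\in C^\infty(\R,\R),\qquad f(u)=\tc\,u^4+O(u^5),\quad \tc\in\R .
\end{equation}
The Hamiltonian is $\int_\T (u^2/2-u^3/6+f(u))\,dx$. For $f=0$ one has the integrable equation of \cite{DP,DHH}. With $D:=-\ii\partial_x$, equation \eqref{DP} reads
\begin{equation}\label{DP2}
u_t=\ii\lambda(D)h(u),\qquad h(u):=u-\frac{u^2}2+f'(u),\qquad \lambda(j):=j+3\mu(j),\quad \mu(j):=\frac{j}{1+j^2}.
\end{equation}
Fix a set $S^+=\{\bj_1,\dots,\bj_\nu\}$ of distinct positive integers, the \emph{tangential sites}, and put
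\[
S:=S^+\cup(-S^+),\quad S^c:=\Z\setminus(S\cup\{0\}),\quad \bj:=(\bj_i)_{i=1}^\nu,\quad \overline\omega:=(\lambda(\bj_i))_{i=1}^\nu .
\]
We look for solutions
\begin{equation}\label{form}
u(t,x)=2\sum_{i=1}^\nu\sqrt{\xi_i}\cos(\omega_it+\bj_ix)+o(\sqrt{|\xi|}),\qquad \omega=\overline\omega+O(|\xi|),
\end{equation}
with rationally independent $\omega_i$. The vector $\overline\omega$ is rational and there is no external parameter, so the small divisors have to be controlled through the amplitudes $\xi$.

Feola, Giuliani and Procesi \cite{FGP} constructed linearly stable solutions \eqref{form} under two hypotheses. The first is $f=O(u^9)$. The second is a \emph{wave packet} condition: for some small $\mathtt r>0$,
\begin{equation}\label{packet}
\min_i\bj_i>\frac1{\mathtt r},\qquad \frac{\min_i\bj_i}{\max_i\bj_i}\ge1-\mathtt r,\qquad \sum_i\ell_i\,\mu(\bj_i)\ne0\quad\text{for }\ell\in\Z^\nu,\ |\ell|=4,
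\end{equation}
where $|\ell|:=\sum|\ell_i|$. We remove \eqref{packet} altogether and we lower nine to five.

\begin{Teo}\label{T1}
Let $f\in C^\infty(\R,\R)$ with $f(u)=O(u^5)$, and let $S^+$ be any set of $\nu\ge1$ positive integers. There is a measurable set $\mathfrak A\subset(0,\infty)^\nu$ with
\[
\lim_{\varrho\to0}\varrho^{-\nu}\,\big|\mathfrak A\cap(0,\varrho]^\nu\big|=1
\]
such that for every $\xi\in\mathfrak A$ equation \eqref{DP} has a solution $u(t,x)=U(\omega t+\bj x)$ with $U\in C^\infty(\T^\nu,\R)$ and $\omega$ diophantine. These solutions have the form \eqref{form} as $\xi\to0$ in $\mathfrak A$, the remainder being measured in any fixed $H^s(\T^\nu)$.
\end{Teo}

We write $H^s_0(\T)$ for the Sobolev space of functions with zero average.

\begin{Teo}[Linear stability]\label{T2}
The solutions of Theorem \ref{T1} are reducible. There is a real linear change of variables $w=\mathcal G(\omega t)y$, with $\mathcal G^{\pm1}$ bounded on every $H^s_0(\T)$, $s\ge0$, uniformly on $\T^\nu$, which transforms the linearized equation $w_t=\ii\lambda(D)(h'(u)w)$ into
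\[
\dot y_k=\ii d_ky_k\quad(k\in S^c),\qquad \dot y_S=-\ii By_S,\qquad d_k\in\R,\quad B^2=0,
\]
where $y_S=(y_k)_{k\in S}$ and $B$ is a constant matrix. Each solution $w$ is the sum of a drift $t\sum_ic_i(\partial_iU)(\omega t+\bj x)$, tangent to the torus, and of a function bounded in $H^s$ by $C_s\|w(0)\|_{H^s}$ for all times.
\end{Teo}

The next result shows that the order five is optimal, and describes what survives at order four.

\begin{defi}\label{adm}
Let $f$ be as in \eqref{density}. The pair $(f,S^+)$ is \emph{admissible} if $\tc=0$, or if
\begin{itemize}
\item[(a)] $2\notin S^+$ and $\{1,3\}\not\subset S^+$, and
\item[(b)] the $3$-adic absolute value of $\Q$ has an extension $|\cdot|_3$ to the field $\Q(\tc)$ such that $|27\tc k^2|_3\ne1$ for all $k\in S^+$.
\end{itemize}
\end{defi}

\begin{Teo}[Quartic densities]\label{T3}
Let $f$ be as in \eqref{density} with $\tc\neq0$.

\noindent$(i)$ The conclusions of Theorems \ref{T1} and \ref{T2} hold if $(f,S^+)$ is admissible.

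\noindent$(ii)$ The conclusion of Theorem \ref{T1} is false if $S^+$ contains $\{1,2\}$ or $\{2,3\}$. In fact there is no sequence of solutions in $C(\R,H^1_0(\T))$ of the form \eqref{form}, with $\xi\to0$, bounded ratios $\xi_i/\xi_j$, rationally independent $\omega_i$, and remainder measured in $L^\infty(\R,H^1)$.
\end{Teo}

\subsubsection*{The role of integrability}
In \cite{FGP} the hypothesis $f=O(u^9)$ provides eight approximate constants of motion, which make the Birkhoff normal form integrable up to order eight. We only need the normal form of order four. It has one non-trivial resonance, $\lambda(1)+\lambda(3)=2\lambda(2)$, whose coefficient is a multiple of $\tc$. Resonant terms of higher order need not vanish, because they are dominated by the frequency corrections.

\subsubsection*{The quartic case}
Condition (b) always holds if $\tc$ is transcendental (take an extension with $|\tc|_3=1$), or rational with denominator not divisible by $27$. For any $\tc$ it forbids at most one value of the exponent of $3$ in the sites. Hence \emph{for every $f=O(u^4)$ equation \eqref{DP} has linearly stable invariant tori of every dimension}. For $\tc\ne0$ we do not decide the cases in which $S^+\cap\{1,2,3\}$ equals $\{2\}$ or $\{1,3\}$, nor whether (b) can be dropped.

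\subsection{Some literature}
KAM theory for quasi-linear PDEs on the circle was developed by Baldi, Berti and Montalto \cite{Airy,KdV}, after the work on periodic water waves \cite{IPT}. For generalized KdV equations and for large tori we refer to \cite{Giu,BKM}, and for water waves to \cite{BBHM,BFM,FG}. Semilinear reversible equations with asymptotically linear dispersion are treated in \cite{BBP}.

The work closest to ours is \cite{FGP}. It builds on the constants of motion of \cite{FGPa} and on the reducibility results \cite{FGMP,FGP1}. We know of no later paper which weakens its hypotheses. For the Camassa-Holm equation see \cite{WFQ} and the account in the introduction of \cite{GZ}.

\subsection{The general strategy}
The proof has three parts.

\noindent$(i)$ Like \cite{BFM,FG}, we look for reversible traveling waves. We solve the equation to all orders in the amplitude and, as in \cite{IPT}, start from a truncation of the series.

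\noindent$(ii)$ We reduce the linearized operator at this approximate solution. The change of the space variable, the linear Birkhoff normal form and the idea of identifying the latter with a formal one are taken from \cite{Airy,KdV,FGMP,FGP}. The transformed dispersive term is kept in the form of a resolvent, as is also done in \cite{GZ}.

\noindent$(iii)$ A Newton scheme with smoothing, in the spirit of Moser \cite{Mo66,Mo67}, corrects together the solution, its frequency and the reducing maps. Melnikov conditions which lose space derivatives appear in \cite{BBHM}. The reduction of the second order conditions for large modes to first order ones follows \cite{BBP,FGP}.

\subsection{Main novelties and scheme of the proof}
In \textbf{section \ref{sec2}} we introduce the norms. In \textbf{section \ref{sec3}} we classify the resonances of low order and construct the formal solution. The key fact is Proposition \ref{nondeg}: for every $S^+$, no small divisor vanishes identically at first order in $\xi$. This is a condition of R\"ussmann type \cite{Ru}, and the twist matrix is never inverted. The proof, in Appendix \ref{appA}, is $3$-adic. Reduction modulo a prime was used for the twist of the NLS in \cite{PP}.

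In \textbf{section \ref{sec4}} we formulate the problem to be solved by iteration, and in \textbf{section \ref{sec5}} we construct its starting point. Here a new difficulty comes from dropping the last condition in \eqref{packet}. A harmonic of the solution may travel with the group velocity of the modes $|k|\sim|\xi|^{-1/2}$, and then it couples these modes in a non-perturbative way. We diagonalize the coupling with the Bloch waves of a Hill operator.

\textbf{Section \ref{sec6}} contains the iteration and the measure estimates, and \textbf{section \ref{sec7}} the proof of Theorem \ref{T3}$(ii)$. The only results quoted without proof are the classical tame estimates for compositions and the analytic perturbation theory of a simple eigenvalue (Appendix \ref{appB}).

\section{Functional Setting}\label{sec2}

In sections \ref{sec2}--\ref{sec6} the pair $(f,S^+)$ is admissible. The amplitudes are written $\e^2\xi$, with $\xi$ in a compact set $\cO\subset(0,\infty)^\nu$, and $\xi_{\pm\bj_i}:=\xi_i$ when the index is a site. Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $\e$. We put $\langle\cdot\rangle:=1+|\cdot|$ and
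\[
p(\ell):=\bj\cdot\ell,\qquad \tl(\pm\bj_i):=\pm\mathtt e_i,\qquad \tl(k):=0\ \ (k\in S^c),\qquad E:=\tl(S),
\]
where $\mathtt e_1,\dots,\mathtt e_\nu$ is the canonical basis of $\Z^\nu$.

\smallskip\noindent\textbf{Traveling waves and symbols.}
A function $W(\theta)=\sum W_\ell e^{\ii\ell\cdot\theta}$ on $\T^\nu$ is identified with the function $W(\f+\bj x)$ of $(\f,x)$. Thus $D_\f:=-\ii\partial_\f$ and $D$ multiply $W_\ell$ by $\ell$ and by $p(\ell)$. We say that $W$ has \emph{zero average} if $W_\ell=0$ whenever $p(\ell)=0$. Our operators have the form
\[
A(\f)e^{\ii kx}=\sum_{\ell\in\Z^\nu}A(\ell,k)\,e^{\ii\ell\cdot\f}e^{\ii(k+p(\ell))x},
\]
and we call $A(\ell,k)$ the \emph{symbol}. They map traveling waves to traveling waves. For an operator on functions with zero average only the entries with $k\neq0\ne k+p(\ell)$ are present. For a Fourier multiplier $d(D)$,
\begin{equation}\label{comm}
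[\omega\cdot D_\f-d(D),A]\quad\text{has symbol}\quad\big(\omega\cdot\ell+d(k)-d(k+p(\ell))\big)A(\ell,k).
\end{equation}
We denote by $D_\theta A$ the symbol $\ell A(\ell,k)$, by $\Pi_N$ the truncation to $|\ell|\le N$, and $\Pi_N^\perp:=I-\Pi_N$. An object fixed by $\Pi_N$ has \emph{degree} at most $N$.

A function is \emph{even}, or \emph{odd}, if its \emph{coefficients are real} and $W_{-\ell}=W_\ell$, or $W_{-\ell}=-W_\ell$. The same words are used for real symbols with $A(-\ell,-k)=\pm A(\ell,k)$, and for vectors in $\R^S$. Parities multiply, and $D$, $D_\f$ are odd. Even functions are real valued and even operators are real.

\smallskip\noindent\textbf{Norms.}
For a function $g$ of $\xi\in\cO$, with Lipschitz constant $\lip g$, set
\[
|g|^{\cO}:=\sup|g|+\lip g,\qquad |g|_k:=\sup|g|+\tw(k)\lip g,\qquad \tw(k):=\langle k\rangle^{-1}+\e^2,
\]
\[
\|W\|_s:=\sum_\ell\langle\ell\rangle^s|W_\ell|^{\cO},\qquad \|A\|_{s,n}:=\sum_\ell\langle\ell\rangle^s\sup_k\langle k\rangle^n|A(\ell,k)|_k,\qquad \|A\|_s:=\|A\|_{s,0}.
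\]
So $\|\cdot\|_{s,1}$ measures operators of order $-1$. The weights $\langle k\rangle$ and $\tw(k)$ change by a factor at most $C\langle\ell\rangle$ under $k\mapsto k+p(\ell)$. Therefore
\begin{equation}\label{prod}
\|AA'\|_{s,n+n'}\lesssim_s\|A\|_{s,n}\|A'\|_{2,n'}+\|A\|_{0,n}\|A'\|_{s+2,n'},\qquad n,n'\ge0,\ n+n'\le1,
\end{equation}
and the case $n=n'=0$ also holds with a function in place of $A'$. In a product of $n$ factors the Lipschitz constant falls on one factor at a time, which gives $\|A^n\|_s\lesssim_s n^{s+2}\|A\|_{s+1}\|A\|_0^{n-1}$. Hence
\begin{equation}\label{neumann}
\|A\|_0\le1/2\quad\Longrightarrow\quad\|(I+A)^{-1}-I\|_s\lesssim_s\|A\|_{s+1}.
\end{equation}
If $\|A\|_s<\infty$, then $A(\f)$ is bounded on $H^s(\T)$ uniformly in $\f$.

\smallskip\noindent\textbf{Normal forms.}
To an entry $(\ell,k)$, with $j=k+p(\ell)$ and $j,k\ne0$, we attach
\[
\ell^\flat:=\ell+\tl(k)-\tl(j),\qquad k^\flat:=k\ \text{ if }k\in S^c,\qquad k^\flat:=0\ \text{ if }k\in S,
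\]
so that $j^\flat=k^\flat+p(\ell^\flat)$. A \emph{normal form} is an odd symbol $\cN$ supported on $\ell^\flat=0$. It consists of diagonal entries $r_k:=\cN(0,k)$, $k\in S^c$, and of a block indexed by $S\times S$. We put $r_0:=0$. To
\begin{equation}\label{M}
\cM:=\omega\cdot D_\f-mD-\cN,\qquad \alpha:=\omega-m\bj,
\end{equation}
we associate the divisors and the matrix
\[
\phi_{\ell,k}:=\alpha\cdot\ell+r_k-r_{k+p(\ell)},\qquad B:=\big(\alpha\cdot\tl(k)\,\delta_{jk}-\cN(\tl(j)-\tl(k),k)\big)_{j,k\in S}.
\]
The matrix $B$ maps even vectors to odd ones and conversely. We call $(\ell,k)$ a \emph{Melnikov pair} if $\ell\ne0$ and $k,k+p(\ell)\in\Z\setminus S$; the value $0$ is allowed.

Arrange the entries of a symbol $A$ with given $(\ell^\flat,k^\flat)$ in a matrix with rows $j$ and columns $k$. Likewise, group the coefficients of a function $W$ with zero average according to $\ell^\flat:=\ell-\tl(p(\ell))$. By \eqref{comm}, on each group
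\begin{equation}\label{blocks}
[\cM,A]=\phi_{\ell^\flat,k^\flat}A+BA-AB,\qquad \cM W=(\phi_{\ell^\flat,0}+B)W,
\end{equation}
where a factor $B$ is present only if the index on which it acts lies in $S$. In particular $\cM$ acts as $B$ on the harmonics in $E$. We identify these with $\R^S$ and denote by $\Pi_E$ the projection on them.

\section{Birkhoff resonances and the formal solution}\label{sec3}

\begin{lem}\label{reson}
Let $j_1,\dots,j_4$ be non-zero integers.

\noindent$(i)$ $\mu(j_1)+\mu(j_2)=0$ only if $j_1+j_2=0$, and $\mu(j_1)+\mu(j_2)+\mu(j_3)$ is never zero.

\noindent$(ii)$ If $\sum j_i=\sum\mu(j_i)=0$, then either the $j_i$ cancel in pairs or, up to order, they are $\pm(1,3,-2,-2)$.
\end{lem}

Note that no momentum condition is imposed in $(i)$.

\begin{proof}
The function $\mu$ is odd, and it is positive and strictly decreasing on the positive integers. This gives the first claim. A relation with three terms reads $\mu(x)+\mu(y)=\mu(z)$ with $1\le z<x\le y$. Put $s=x+y-z$ and $t=xy-z(x+y)$. Clearing denominators we get
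\[
(xyz-s)(t-3)=4s .
\]
Since $0<s<xyz$, we have $t\ge4$. Thus $z^2(x+y)<xyz\le5s$, and $z\le2$. The inequality $\mu(x)\ge\mu(z)/2$ leaves $(z,x)=(1,2),(1,3),(2,3),(2,4)$, for which $\mu(y)=\frac1{10},\frac15,\frac1{10},\frac{14}{85}$. None of these is possible, because $y/(1+y^2)$ is in lowest terms.

In $(ii)$ the monotonicity of $\mu$ forces two positive and two negative indices. So $x+y=x'+y'=s$ and $\mu(x)+\mu(y)=\mu(x')+\mu(y')$, with positive entries. Put $P=1+xy$, $P'=1+x'y'$. As $\mu(x)+\mu(y)=sP/((P-2)^2+s^2)$, the relation becomes $(P-P')(PP'-s^2-4)=0$. If $P=P'$ the two pairs coincide. If $P<P'$, then $x',y'\ge2$, so $s\ge4$, $P\ge s$ and $P'\ge2s-3$. Now $s(2s-3)\le s^2+4$ gives $s=4$.
\end{proof}

For $j,k\ne0$ put $g(j,-j):=0$ and otherwise
\[
g(j,k):=\frac{\lambda(j+k)}{\lambda(j)+\lambda(k)-\lambda(j+k)}=\frac{(1+j^2)(1+k^2)(4+(j+k)^2)}{3jk\,Q_+},\qquad Q_\pm:=3+j^2\pm jk+k^2 .
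\]
The resonant cubic vector field is defined, on the Fourier coefficients in $x$, by
\begin{equation}\label{C}
\cC(u)_j:=\lambda(j)\sum_{\substack{j_1+j_2+j_3=j\\ \lambda(j_1)+\lambda(j_2)+\lambda(j_3)=\lambda(j)}}\Big(\frac12g(j_1,j_2)+4\tc\Big)u_{j_1}u_{j_2}u_{j_3}.
\end{equation}
The resonances which cancel in pairs contribute $\lambda(j)u_j\sum_{k\ge1}T_{|j|k}u_ku_{-k}$, where, for positive $j\ne k$,
\begin{equation}\label{Tjk}
\begin{aligned}
T_{jk}&=g(j,k)+g(j,-k)+24\tc=\frac23\,\frac{(1+j^2)(1+k^2)(2+j^2+k^2)}{Q_+Q_-}+24\tc,\\
T_{kk}&=\frac12g(k,k)+12\tc=\frac29\,\frac{(1+k^2)^2}{k^2}+12\tc .
\end{aligned}
\end{equation}
For $\tc=0$ these are the coefficients found in \cite{FGP}. On a resonance $(j_1,\dots,j_4)$ one has $g(j_1,j_2)=g(j_3,j_4)$, so the sum $g(j_1,j_2)+g(j_1,j_3)+g(j_2,j_3)$ is symmetric in the four indices. On $\pm(1,3,-2,-2)$ it equals
\[
g(2,2)+2g(2,-1)=\tfrac{25}9-\tfrac{25}9=0 .
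\]
By Lemma \ref{reson} the only other monomials of $\cC(u)$ are therefore
\begin{equation}\label{BF}
12\tc\lambda(1)u_2^2u_{-3},\qquad 24\tc\lambda(2)u_1u_3u_{-2},\qquad12\tc\lambda(3)u_2^2u_{-1}
\end{equation}
in the components $j=1,2,3$, and those obtained by changing the sign of all indices.

Let $U_1:=2\sum_i\sqrt{\xi_i}\cos\theta_i$. We introduce the linear forms in $\xi$
\begin{equation}\label{forms}
\begin{gathered}
\Omega_j:=\lambda(j)\sum_{k\in S^+}T_{|j|k}\xi_k,\qquad\Omega_0:=0,\qquad m_2:=\sum_{k\in S^+}\Big(\frac23(1+k^2)+24\tc\Big)\xi_k,\\
\omega_2:=(\Omega_{\bj_i})_{i=1}^\nu,\qquad \alpha_2:=\omega_2-m_2\bj,\qquad \kappa_j:=\Omega_j-m_2j .
\end{gathered}
\end{equation}
From here to the end of section \ref{sec6}, and in Appendix \ref{appA}, $\omega_2$ denotes this vector. For $j\notin S$ the coefficients of $\kappa_j$ are rational functions of $j$ of size $O(|j|^{-1})$.

\begin{lem}\label{dC}
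One has $\cC(U_1)=\omega_2\cdot D_\f U_1$. The differential $d\cC(U_1)$ is a normal form with diagonal entries $\Omega_k$, $k\in S^c$. The matrix $B_2$ associated with $\omega_2\cdot D_\f-d\cC(U_1)$ satisfies $B_2^2=0$.
\end{lem}

\begin{proof}
The monomials \eqref{BF} contribute neither to $\cC(U_1)$ nor to $d\cC(U_1)$: either $\tc=0$ or, by Definition \ref{adm}(a), at most one of their factors is tangential. The other monomials give the first two claims and $(B_2)_{jk}=-\lambda(j)T_{|j||k|}\sqrt{\xi_j\xi_k}$. This is odd in $j$ and even in $k$, so $B_2^2=0$.
\end{proof}

Put $\overline\alpha:=\overline\omega-\bj=(3\mu(\bj_i))_{i=1}^\nu$ and
\[
\Delta(\ell,k):=\overline\omega\cdot\ell+\lambda(k)-\lambda(k+p(\ell))=\overline\alpha\cdot\ell+3\mu(k)-3\mu(k+p(\ell)).
\]

\begin{prop}[Non-degeneracy]\label{nondeg}
$(i)$ Let $\ell\in\R^\nu\setminus\{0\}$. If $\overline\omega\cdot\ell=0$, the form $\omega_2\cdot\ell$ is not identically zero. If $\overline\alpha\cdot\ell=0$, the form $\alpha_2\cdot\ell$ is not identically zero.

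\noindent$(ii)$ If $(\ell,k)$ is a Melnikov pair and $\Delta(\ell,k)=0$, the form
\[
\omega_2\cdot\ell+\Omega_k-\Omega_{k+p(\ell)}=\alpha_2\cdot\ell+\kappa_k-\kappa_{k+p(\ell)}
\]
is not identically zero.
\end{prop}

\begin{proof}
See Appendix \ref{appA}.
\end{proof}

The function $U(\omega t+\bj x)$ solves \eqref{DP2} if
\begin{equation}\label{F}
F(U,\omega):=\omega\cdot D_\f U-\lambda(D)h(U)=0 .
\end{equation}
Let $\Lambda:=\{\ell\in\Z^\nu:p(\ell)\ne0,\ \overline\omega\cdot\ell=\lambda(p(\ell))\}$, and let $\Lambda_n$ be the set of sums of at most $n$ elements of $\Lambda$. We have $E\subset\Lambda$ and
\begin{equation}\label{Lam}
\overline\alpha\cdot\ell=3\mu(p(\ell))\qquad\text{for }\ell\in\Lambda .
\end{equation}
By a \emph{formal series} we mean a power series in $\e$ in which each coefficient is a trigonometric polynomial of degree bounded independently of $\xi$, smooth in $\xi\in(0,\infty)^\nu$ outside finitely many hyperplanes.

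\begin{prop}\label{formal}
Equation \eqref{F} has a formal solution $U=\sum_{n\ge1}\e^nU_n$, $\omega=\overline\omega+\e^2\omega_2+O(\e^3)$. The functions $U_n$ are even, have zero average and are supported in $\Lambda_n$. Moreover
\begin{equation}\label{U2}
U_2=-\frac12\sum_{j,k\in S}g(j,k)\sqrt{\xi_j\xi_k}\,e^{\ii(\tl(j)+\tl(k))\cdot\theta}+(\text{harmonics in }\Lambda).
\end{equation}
\end{prop}

\begin{proof}
Write $\omega=\overline\omega+\e^2\varpi$ and $U=\e v+w$, with $v$ supported in $\Lambda$ and $w$ outside $\Lambda$. The components of \eqref{F} with $p(\ell)=0$ are trivial. The remaining components outside $\Lambda$ determine recursively $w=\sum_{n\ge2}\e^nw_n(v,\varpi)$. Here $w_n$ is polynomial, of degree at most $n$ in $v$, and
\[
w_2=-\frac12\sum_{\ell,\ell'\in\Lambda}g(p(\ell),p(\ell'))\,v_\ell v_{\ell'}e^{\ii(\ell+\ell')\cdot\theta}.
\]
By \eqref{Lam} and Lemma \ref{reson}$(i)$, $v^2$ has no harmonic in $\Lambda$. So the components in $\Lambda$, divided by $\e^3$, read
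\[
\varpi\cdot D_\f v-\cC(v)=O(\e),
\]
with a right hand side whose coefficients are polynomial in $(v,\varpi)$. For $\e=0$ this is solved by $(U_1,\omega_2)$. The linearization there is
\[
(\hat v,\hat\varpi)\mapsto\hat\varpi\cdot D_\f U_1+(\omega_2\cdot D_\f-d\cC(U_1))\hat v .
\]
The first term produces every odd function supported in $E$. On each group of harmonics in $\Lambda\setminus E$ the second acts, by \eqref{blocks}, as the scalar $\omega_2\cdot\ell^\flat-\Omega_{p(\ell^\flat)}$, possibly plus the nilpotent matrix $B_2$. This scalar is a non-zero linear form by Proposition \ref{nondeg}$(ii)$ with $k=0$. Hence every odd trigonometric polynomial supported in $\Lambda$ is in the range, with $\hat v$ an even trigonometric polynomial, and we can solve order by order.
\end{proof}

\section{The nonlinear functional setting}\label{sec4}

The linearization of \eqref{F} in $U$ is
\[
\cL:=\omega\cdot D_\f-\lambda(D)\circ a,\qquad a:=h'(U).
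\]
Let $\beta$ be small and real valued, with $\beta(-\theta)=-\beta(\theta)$. Put
\[
\cB w(\f,x):=w(\f,x+\beta(\f+\bj x)),\qquad \rho:=1+\beta_x,\qquad \cA:=\rho\,\cB .
\]
On traveling waves $\cB W=W\circ(\id+\bj\beta)$. The map $\cA$ preserves parity and zero average. By the chain rule
\[
\cA D=D\cB,\qquad [\omega\cdot D_\f,\cA]=D\circ(\omega\cdot\partial_\f\beta)\cB,\qquad \cB D\cB^{-1}=\rho^{-1}D .
\]
Since $2\mu(k)=(k+\ii)^{-1}+(k-\ii)^{-1}$, it follows that
\begin{equation}\label{conj}
\cA\cL\cA^{-1}=\omega\cdot D_\f-D\circ(m+e)-\cK
\end{equation}
for any constant $m$, where
\begin{equation}\label{eK}
e:=\frac{\omega\cdot\partial_\f\beta+\cB a}{\rho}-m,\qquad \cK:=\frac32\,\rho\sum_\pm(D\pm\ii\rho)^{-1}\circ(\cB a).
\end{equation}
The resolvents are expanded around $(D\pm\ii)^{-1}$ by \eqref{neumann}. The operator $\cK$ is odd and of order $-1$. Its range consists of functions with zero average, and we restrict it to such functions.

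\begin{defi}
A \emph{state} on $\cO$ is a family $X=(U,\omega,\beta,m,\Phi,\cN)$, Lipschitz in $\xi\in\cO$. Here $U$ is even with zero average, $\beta$ is as above, $\omega\in\R^\nu$, $m\in\R$, $\Phi$ is an even invertible operator on functions with zero average, and $\cN$ is a normal form. Its degree is the largest of the degrees of $U,\beta,\Phi$. Its \emph{errors} are $F$ in \eqref{F}, $e$ in \eqref{eK} and
\begin{equation}\label{R}
R:=\Phi^{-1}(\cK\Phi-\alpha\cdot D_\theta\Phi)-\cN .
\end{equation}
\end{defi}

The errors $F,R$ are odd and $e$ is even. With $\cM$ as in \eqref{M} and $\cT:=\cA^{-1}\Phi$ we have
\begin{equation}\label{conj2}
(\omega\cdot D_\f-mD-\cK)\Phi=\Phi(\cM-R),\qquad \cT^{-1}\cL\cT=\cM-R-\Phi^{-1}D\circ e\,\Phi .
\end{equation}
Theorems \ref{T1}, \ref{T2} and \ref{T3}$(i)$ will be deduced from the following result.

\begin{teor}\label{cube}
There is a finite union $\cH$ of hyperplanes with the following property. Let $\cQ\subset(0,\infty)^\nu\setminus\cH$ be a closed cube, let $s_0$ be large and $\eta\in(0,1/4)$. For $\e$ small enough there are a compact set $\cO_\infty\subset\cQ$ with $|\cQ\setminus\cO_\infty|\le C(\cQ)\eta$ and a state on $\cO_\infty$ with $F=e=R=0$. All the norms $\|\cdot\|_s$ of $U,\beta,\Phi^{\pm1}$ are finite, $\omega$ is diophantine, $\phi_{\ell,k}\ne0$ for all Melnikov pairs, and
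\[
\|U-\e U_1\|_{s_0}\lesssim\e^2,\qquad |\omega-\overline\omega-\e^2\omega_2|^{\cO_\infty}\lesssim\e^3 .
\]
\end{teor}

\section{Reduction of the linearized operator}\label{sec5}

In this section we construct the first state of the iteration. We write $O(\e^n)$, or $O_1(\e^n)$, for an object all of whose norms $\|\cdot\|_s$, or $\|\cdot\|_{s,1}$, are $\lesssim_s\e^n$. For $\omega$, $m$ and $B$ the norm is $|\cdot|^{\cO}$.

\begin{teor}\label{initial}
There is a finite union $\cH$ of hyperplanes such that, for $\cQ,\eta$ as in Theorem \ref{cube}, $\ta\in(0,1/4)$ and $\e$ small, the following holds. There are a compact set $\cO_0\subset\cQ$ with $|\cQ\setminus\cO_0|\le C(\cQ)\eta$ and a state $X_0$ on $\cO_0$, of degree at most $\e^{-\ta}$, such that:
\begin{itemize}
\item[(i)] $F,e=O(\e^{21})$ and $R=O_1(\e^{9/4})$.
\item[(ii)] $U=\e U_1+O(\e^2)$, $\beta=O(\e)$, $\Phi^{\pm1}=O(1)$ and $\Phi-I=O_1(\e^{-1})$. The part of $\Phi-I$ with $k\in S$ is $O(\e)$.
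\item[(iii)] $\omega=\overline\omega+\e^2\omega_2+O(\e^3)$, $m=1+\e^2m_2+O(\e^3)$, $B=O(\e^2)$ and
\[
r_k=3\mu(k)+\e^2\kappa_k+\zeta_k,\qquad \langle k\rangle\sup|\zeta_k|+\lip\zeta_k\lesssim\e^2\qquad(k\notin S).
\]
\item[(iv)] For each fixed $\ell\neq0$, and $\e$ small depending on $\ell$, there is a set $\cV_\ell$ of measure $\lesssim_\ell\e^{1/2}$ with this property. If $\xi\in\cO_0\setminus\cV_\ell$, if $(\ell,k)$ is a Melnikov pair, and if $\zeta_k(\xi)\ne0$ or $\zeta_{k+p(\ell)}(\xi)\ne0$, then $|\phi_{\ell,k}(\xi)|\gtrsim_\ell\e^2\tw(k)$.
\end{itemize}
\end{teor}

\subsection{Reduction at the highest order}
Let $(U,\omega)$ be the formal solution. Then $a=1+\sum\e^na_n$, with $a_n$ supported in $\Lambda_n$ and
\[
a_1=-U_1,\qquad a_2=-U_2+12\tc U_1^2 .
\]
The resonances of the transport term form the lattice $\Gamma:=\{\ell\in\Z^\nu:\overline\alpha\cdot\ell=0\}$.

\begin{lem}\label{straight}
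The equation $e=0$ has a formal solution $\beta=\sum_{n\ge1}\e^n\beta_n$, $m=1+\e^2m_2+O(\e^3)$, such that $\partial_x\beta_1$ is supported in $E$.
\end{lem}

\begin{proof}
The equation says that $\id+\bj\beta$ maps the vector field $\omega-m\bj$ to $\omega-a\bj$. We pass through an intermediate field $\omega-b\bj$, with $b=1+\sum\e^nb_n$ supported in $\Gamma$. First we solve
\[
\omega\cdot\partial_\f\beta'+a\circ(\id+\bj\beta')=b\,(1+\beta'_x),
\]
where $\beta'$ has no harmonic in $\Gamma$. At order $n$ this prescribes $\overline\alpha\cdot\partial_\f\beta_n'-b_n$ in terms of $a$ and of lower order coefficients. So there is a unique solution. It has the required parity, and by induction $\beta_n',b_n$ are supported in $\Lambda_n$.

We now use \eqref{Lam} and Lemma \ref{reson}$(i)$. Since $\Lambda\cap\Gamma=\emptyset$, we have $b_1=0$ and $\partial_x\beta_1'=\frac13(1+D^2)U_1$. Next, $b_2$ is the part in $\Gamma$ of $a_2+\beta_1'\partial_xa_1$. This function is supported in $\Lambda\cup(E+E)$, which meets $\Gamma$ only at $0$. Hence $b_2$ is the mean value of $12\tc U_1^2+U_1\partial_x\beta_1'$, that is $b_2=m_2$. Finally $p$ vanishes on $\Lambda_3\cap\Gamma$, so $\partial_xb_3=0$.

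It remains to map $\omega-m\bj$ to $\omega-b\bj$ by $\id+\bj\beta''$, with $\beta''=O(\e)$ supported in $\Gamma\setminus\{0\}$. The equation is
\[
(\omega-m\bj-\overline\alpha)\cdot\partial_\f\beta''=m-b\circ(\id+\bj\beta'').
\]
At order $n+2$, $n\ge1$, it prescribes $\alpha_2\cdot\partial_\f\beta_n''-m_{n+2}$. By Proposition \ref{nondeg}$(i)$ it is solvable outside finitely many hyperplanes. For $n=1$ it reads $\alpha_2\cdot\partial_\f\beta_1''=m_3-b_3$, so $\partial_x\beta_1''=0$. We take $\beta=\beta''+\beta'\circ(\id+\bj\beta'')$.
\end{proof}

From now on $U,\omega,\beta,m$ denote these series truncated after the order $\e^{20}$. We put in $\cH$ the singular hyperplanes of their coefficients. By Taylor's formula $F,e=O(\e^{21})$ on $\cQ$.

\subsection{Linear Birkhoff Normal Form}
Expanding \eqref{eK} gives
\[
\cK=3\mu(D)+\e K_1+\e^2K_2+O_1(\e^3).
\]
The symbols $K_1,K_2$ are odd, of order $-1$ and of finite degree. They are finite sums of rational functions of $k$ multiplied by smooth functions of $\xi$. By Lemma \ref{straight}, $K_1$ is supported in $\ell\in E$.

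For a symbol $A$ let $A^{\res}$ be its restriction to the entries where $\Delta=0$. For fixed $\ell\notin\Gamma$ the non-zero values of $|\Delta(\ell,\cdot)|$ are bounded below, because $\Delta(\ell,k)\to\overline\alpha\cdot\ell$ as $k\to\infty$. For $\ell\in E$ there is no entry with $\Delta=0$, by Lemma \ref{reson}. For $\ell\in\Gamma$ the function $\Delta(\ell,\cdot)$ vanishes identically if $p(\ell)=0$, and nowhere otherwise. Put
\[
\Psi_1:=K_1/\Delta,\qquad Z:=K_2+K_1\Psi_1 .
\]
Let $\Gamma_0$ be the finite set of harmonics $\ell\in\Gamma$ of $Z$ with $p(\ell)\ne0$. Let $P$ be the restriction of $Z$ to $\ell\in\Gamma_0$, $|k|\ge k_0$, where $k_0$ is a large constant. Then $\Psi_2:=(Z-Z^{\res}-P)/\Delta$, set to zero where $\Delta=0$, has order $-1$. By \eqref{comm}, the even operator $\Phi_1:=I+\e\Psi_1+\e^2\Psi_2$ satisfies
\begin{equation}\label{BNF}
\begin{gathered}
(\omega\cdot D_\f-mD-\cK)\Phi_1=\Phi_1(\cM_1-\e^2P)+O_1(\e^3),\\
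\cM_1:=\omega\cdot D_\f-mD-\cN_1,\qquad\cN_1:=3\mu(D)+\e^2Z^{\res}.
\end{gathered}
\end{equation}

\begin{lem}[Normal form identification]\label{ident}
$Z^{\res}=d\cC(U_1)-m_2D$.
\end{lem}

\begin{proof}
Expand $\cA^{-1}\Phi_1=I+\e T_1+\e^2T_2+\dots$ entry by entry. The $T_i$ have finite degree. By \eqref{conj} and \eqref{BNF} this operator conjugates $\cL$ to $\cM_1-\e^2P$ modulo $\e^3$. The first two orders of this identity are
\[
\Delta\, T_1=\lambda(D)a_1,\qquad \Delta\, T_2=\lambda(D)(a_2+a_1T_1)-m_2D-Z^{\res}-P,
\]
where $\Delta$ multiplies entrywise. Hence $m_2D+Z^{\res}=[\lambda(D)(a_2+a_1T_1)]^{\res}$. The values of $\Delta$ add under composition, so $T_1^{\res}$ does not contribute to this expression. Neither do the harmonics of $U_2$ in $\Lambda$, by Lemma \ref{reson}$(i)$. Using \eqref{U2}, its entry $(\ell,k)$, where $\Delta(\ell,k)=0$, is
\[
\lambda(k+p(\ell))\sum_{\substack{j_1,j_2\in S\\ \tl(j_1)+\tl(j_2)=\ell}}\Big(\frac12g(j_1,j_2)+12\tc+g(j_2,k)\Big)\sqrt{\xi_{j_1}\xi_{j_2}} .
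\]
This is the entry of the differential of \eqref{C} at $U_1$.
\end{proof}

By Lemma \ref{dC}, $\cN_1$ is a normal form with diagonal entries $3\mu(k)+\e^2\kappa_k$, and the matrix $B$ of $\cM_1$ is $O(\e^2)$. We denote by $\phi^1_{\ell,k}$ the divisors of $\cM_1$. For fixed $\ell$ and large $|k|$,
\begin{equation}\label{asym}
\phi^1_{\ell,k}=\alpha\cdot\ell+\frac{3p(\ell)}{k^2}+O(|k|^{-3}+\e^2k^{-2}),\qquad P(\ell,k)=\frac{y_\ell}k+O(k^{-2}).
\end{equation}
The $y_\ell$ are real and smooth in $\xi$, and $y_{-\ell}=y_\ell$ because $P$ is odd and rational in $k$.

\subsection{The resonant windows}
We have to remove $\e^2P$. On each line through the origin which meets $\Gamma_0$ choose the primitive integer vector $\ell_*$ with $p_*:=p(\ell_*)>0$. We add to $\cH$ the zero sets of the forms $\alpha_2\cdot\ell_*$ and $\alpha_2\cdot(\ell_*/p_*-\ell_*'/p_*')$, $\ell_*\ne\ell_*'$. They are hyperplanes by Proposition \ref{nondeg}$(i)$. This completes the definition of $\cH$.

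Call $\ell_*$ \emph{critical} if $\alpha_2\cdot\ell_*<0$ on $\cQ$. For such a vector define
\[
k_*:=\Big(\frac{-3p_*}{\alpha\cdot\ell_*}\Big)^{1/2}\asymp\e^{-1},\qquad \cW_*:=\{k\in\Z:|k-\lfloor k_*\rfloor|\le L\},\qquad L:=\e^{-1/4}.
\]
The \emph{windows} $\cW_*$ of different critical vectors are at distance $\gtrsim\e^{-1}$. Let
\[
\cO_0:=\{\xi\in\cQ:\dist(2k_*,\Z)\ge\eta\ \text{ for all critical }\ell_*\}.
\]
The derivative of $k_*$ along the gradient of $\alpha_2\cdot\ell_*$ has size $\asymp\e^{-1}$. So $|\cQ\setminus\cO_0|\le C(\cQ)\eta$.

\begin{remark}\label{jump}
The windows depend on $\xi$, but they only involve modes with $\tw(k)\asymp\e$. Two points of $\cO_0$ at distance less than $c\eta\e$, with $c$ small, are joined by a segment on which $\dist(2k_*,\Z)\ge\eta/2$, so that the windows are constant on it. For more distant points a difference quotient is $\lesssim\e^{-1}$ times the supremum. To estimate $|g|_k$ for these modes it is thus enough to estimate $g$ and $\e\partial_\xi g$ with the windows frozen. Note that $\e\partial_\xi k_*$ is bounded.
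\end{remark}

\noindent\textbf{Step one (outside the windows).}
Write $P=P^{\rm in}+P^{\rm out}$, where $P^{\rm in}$ collects the entries $(n\ell_*,k)$ with $\ell_*$ critical and $|k|\in\cW_*$. On the support of $P^{\rm out}$ formula \eqref{asym} gives $|\phi^1|\gtrsim\e^2+k^{-2}$, if $k_0$ is large, unless $\ell_*$ is critical and $k_*/2\le|k|\le2k_*$. In that case it gives
\[
|\phi^1_{n\ell_*,k}|=|3np_*(k^{-2}-k_*^{-2})+O(\e^3)|\gtrsim\e^3L .
\]
In both cases $|\phi^1|\gtrsim\e^2L\max\{\tw(k),\e\}$, and $\lip\phi^1\lesssim\e^2$. Therefore $\Psi_3:=\e^2P^{\rm out}/\phi^1$ is $O(L^{-1})$ and $O_1(\e^{-1})$. Since $[\cM_1,\Psi_3]=\e^2P^{\rm out}$,
\begin{equation}\label{out}
(\cM_1-\e^2P)(I+\Psi_3)=(I+\Psi_3)(\cM_1-\e^2P^{\rm in})+O_1(\e^2L^{-1}).
\end{equation}

\smallskip\noindent\textbf{Step two (inside the windows).}
We use the following form of Floquet theory, proved in Appendix \ref{appB}.

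\begin{lem}\label{hill}
Let $q=(q_n)$ range in a ball of real even sequences supported in a fixed finite set, and let $t\in\R$ satisfy $\dist(2t,\Z)\ge\eta'>0$. There are real $\cE(t)$ and $\psi_n(t)$, smooth in $(t,q)$, such that
\begin{gather}
(t+n)^2\psi_n+\sum_{n'}q_{n-n'}\psi_{n'}=\cE\psi_n,\qquad \sum_n\psi_n(t)\psi_{n-n'}(t+n')=\delta_{n'0},\label{hill1}\\
|\cE(t)-t^2|\lesssim1,\qquad|\psi_n(t)-\delta_{n0}|\lesssim_s\langle t\rangle^{-1}\langle n\rangle^{-s}\quad\text{for all }s.\label{hill2}
\end{gather}
The first derivatives in $(t,q)$ of $\cE-t^2$ and $\psi_n-\delta_{n0}$ satisfy the same bounds, and $|\cE(t+n)-\cE(t)|\gtrsim1$ for $n\ne0$.
\end{lem}

For $\ell_*$ critical and $k\in\cW_*$ we apply it with $\eta'=\eta/(2p_*)$ and
\[
t:=\frac{k-k_*}{p_*},\qquad \hbar:=\frac{3p_*^2}{k_*^3}\asymp\e^3,\qquad q_n:=\frac{\e^2y_{n\ell_*}}{\hbar k_*}=O(1).
\]
Define
\[
\zeta_k:=\hbar(\cE(t)-t^2),\qquad H(n\ell_*,k):=\psi_n(t)-\delta_{n0}\quad\text{for }|n\ell_*|\le\tfrac12\e^{-\ta}.
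\]
Extend $\zeta$ as an odd sequence and $H$ as an even symbol, and set all their other entries to zero. By \eqref{hill2} and Remark \ref{jump}, $H=O(1)$, $H=O_1(\e^{-1})$, and $\zeta_k$ obeys the bound in Theorem \ref{initial}(iii). The truncation in $n$ produces errors smaller than any power of $\e$, which we omit. We claim that
\begin{equation}\label{in}
(\cM_1-\e^2P^{\rm in})(I+H)=(I+H)(\cM_1-\operatorname{diag}\zeta_k)+O_1(\e^{9/4}).
\end{equation}

The two products agree on the columns $k$ such that $|k|$ is in no window. For $k\in\cW_*$ their difference has only the entries $(n\ell_*,k)$, $|n|\le L$, which are
\begin{equation}\label{entry}
(\phi^1_{n\ell_*,k}+\zeta_k)\psi_n-\e^2\sum_{n'}P^{\rm in}((n-n')\ell_*,k+n'p_*)\psi_{n'} .
\end{equation}
If $k+n'p_*\notin\cW_*$, then $n'\ne0$ and $\langle t\rangle\langle n'\rangle\gtrsim L$. So, by \eqref{hill2}, replacing $P^{\rm in}$ by $P$ costs $O(\e^3L^{-1}\langle n\rangle^{-s})$. By \eqref{asym},
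\[
\e^2P((n-n')\ell_*,k+n'p_*)=\hbar q_{n-n'}+O(\e^4L).
\]
The function $G(k):=3/k+3k/k_*^2$ satisfies $G(k)-G(k_*)=3(k-k_*)^2/(kk_*^2)$. As $\alpha\cdot\ell_*=-3p_*/k_*^2$, we get
\begin{equation}\label{parab}
\phi^1_{n\ell_*,k}=G(k)-G(k+np_*)+O(\e^4L)=\hbar\big(t^2-(t+n)^2\big)+O(\e^4L^3).
\end{equation}
All these bounds are stable under $\e\partial_\xi$. The main terms in \eqref{entry} cancel by \eqref{hill1}, and what is left is $O(\e^{13/4}\langle n\rangle^{-s})$. Since $k\asymp\e^{-1}$, this proves \eqref{in}.

Let us invert $I+H$. The adjoint $H^*$ has symbol $H(-\ell,k+p(\ell))$, so $H^*=O(1)$. The entry $(n\ell_*,k)$ of $(I+H)^*(I+H)$ is the scalar product of the columns $k$ and $k+np_*$. It equals $\delta_{n0}$ if both lie in $\cW_*$, by \eqref{hill1}, or if neither lies in a window. If exactly one does, it is $O(L^{-1}\langle n\rangle^{-s})$ as above. Hence $(I+H)^*(I+H)=I+O(L^{-1})$, and by \eqref{neumann} $I+H$ has a left inverse which is $O(1)$. It is an inverse because $H(\f)$ has finite rank.

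\begin{proof}[Proof of Theorem \ref{initial}]
Take $\Phi:=\Phi_1(I+\Psi_3)(I+H)$ and $\cN:=\cN_1+\operatorname{diag}\zeta_k$. Items (i)--(iii) follow from \eqref{BNF}, \eqref{out} and \eqref{in}, since $\Psi_3$ and $H$ vanish for $k\in S$.

For (iv), the symmetries $\phi_{-\ell,-k}=\phi_{-\ell,k+p(\ell)}=-\phi_{\ell,k}$ allow us to assume $k\in\cW_*$. We must show that $|\phi_{\ell,k}|\gtrsim\e^3$. If $\ell\notin\Gamma$, then $\phi_{\ell,k}$ is close to $\overline\alpha\cdot\ell\ne0$. If $\ell\in\Gamma$ is not parallel to $\ell_*$, then by \eqref{asym}
\[
\phi_{\ell,k}=\e^2\alpha_2\cdot\big(\ell-p(\ell)\ell_*/p_*\big)+O(\e^3L).
\]
The linear form is non-zero by Proposition \ref{nondeg}$(i)$, and we put in $\cV_\ell$ the points of $\cQ$ where its modulus is less than $\e^{1/2}$. Finally let $\ell=n\ell_*$. If $k+np_*\in\cW_*$, then \eqref{parab} gives $\phi_{\ell,k}=\hbar(\cE(t)-\cE(t+n))+O(\e^{13/4})$ and Lemma \ref{hill} applies. Otherwise $|t|\gtrsim L$, and \eqref{parab} gives $|\phi_{\ell,k}|\gtrsim\e^3L$.
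\end{proof}

\section{The Nash-Moser nonlinear iteration}\label{sec6}

Fix $s_0$, large in terms of $\nu$, and $\tau:=2\nu+1$. We measure errors and distances of states by
\begin{align*}
\sE(X)&:=\e^{-20}\|F\|_0+\e^{-10}\|e\|_0+\e^{-2}\|R\|_{0,1},\\
d(X,X')&:=\e^{-8}\big(\|U-U'\|_{s_0}+\|\beta-\beta'\|_{s_0}+|\omega-\omega'|^{\cO}+|m-m'|^{\cO}\big)\\
&\qquad+\|\Phi-\Phi'\|_{s_0}+\e^2\|\Phi-\Phi'\|_{s_0,1}+\e^{-2}\|\cN-\cN'\|_{0,1}.
\end{align*}
The Melnikov conditions at scale $N$ are
\begin{equation}\label{mel}
|\alpha\cdot\ell|\ge\e^2N^{-\tau},\qquad|\phi_{\ell,k}|\ge\e^2\tw(k)N^{-3\tau},
\end{equation}
for all $0<|\ell|\le N^2$ and all $k$ such that $(\ell,k)$ is a Melnikov pair.

\begin{prop}[Iterative step]\label{step}
There is $\sigma=\sigma(\nu,s_0)\ge1$ such that, with $\tk:=2\sigma+2$, $\ta:=1/(5\tk)$ and $X_0$ given by Theorem \ref{initial}, the following holds for small $\e$. Let $N\ge\e^{-\ta}$. Let $X$ be a state on $\cO\subset\cO_0$, of degree at most $N$, which satisfies \eqref{mel} and
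\[
d(X,X_0)\le2\e^{1/10},\qquad\sE(X)\le N^{-\tk}.
\]
Then there is a state $X^+$ on $\cO$, of degree at most $N^{3/2}$, such that for every $b\ge\tk$
\begin{equation}\label{quad}
d(X^+,X)\le C_bN^\sigma\delta,\qquad\sE(X^+)\le C_bN^\sigma\delta^2,\qquad\delta:=\sE(X)+N^{-b}.
\end{equation}
The constants $C_b$ do not depend on $\e$, $N$, $\cO$, $X$.
\end{prop}

\begin{proof}
We write $G=\sO(\gamma)$ if, for each $s$, $\|G\|_s\le CN^{\sigma(s)}\gamma$ with an exponent $\sigma(s)$ depending only on $s$ and $\nu$. The constant $C$ may depend on $s,\ta,b$. We define $\sO_1$ in the same way with $\|\cdot\|_{s,1}$. By \eqref{prod}, \eqref{neumann} and Lemma \ref{tame}, these bounds multiply under products and are preserved by derivatives, by $\cB$ and by $\cT^{\pm1}$. Only finitely many operations are performed, and the resulting exponent for $s=s_0$ is the $\sigma$ of the statement. With $b=\tk$ the first bound in \eqref{quad}, obtained below one component at a time, is at most $N^{-\tk/2}\le\e^{1/10}$. So Lemma \ref{tame} applies also to the intermediate states.

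Call $G$ \emph{negligible} if all its norms are $\lesssim N^{-b'}$ for every $b'$. As $\e\ge N^{-1/\ta}$ and $\delta\ge N^{-b}$, a negligible term is $\sO(\e^{20}\delta^2)$. Put $M_i:=N^{1+i/10}$. Suppose that $\|G\|_s\lesssim_s\e^{-C}M_i^{s+C}$ for all $s$, with $C$ independent of $s$. Then $\Pi^\perp_{M_{i+1}}G$ is negligible, because $\|\Pi_M^\perp G\|_s\le M^{-s'}\|G\|_{s+s'}$. The same holds for $\|\cdot\|_{s,1}$. By Lemma \ref{tame} this covers all the tails below. In particular, splitting the errors at $M_1$,
\[
F=\sO(\e^{20}\delta),\qquad e=\sO(\e^{10}\delta),\qquad R=\sO_1(\e^2\delta).
\]

\smallskip\noindent\emph{The tangential block.}
Let $Y_i:=\e^{-1}\cT^{-1}D_{\f_i}U=\sO(1)$. These functions are odd. By Theorem \ref{initial}(ii) and the bound on $d(X,X_0)$ we have $\|Y_i-D_{\f_i}U_1\|_0\lesssim\e^{1/10}$. So the vectors $\Pi_EY_i$ form a basis of the odd vectors of $\R^S$, with uniformly bounded inverse matrix. Differentiating the definition of $F$ gives $\cL D_{\f_i}U=D_{\f_i}F$. Hence by \eqref{conj2}
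\begin{equation}\label{MY}
\cM Y_i=(R+\Phi^{-1}D\circ e\,\Phi)Y_i+\e^{-1}\cT^{-1}D_{\f_i}F=\sO(\e^2\delta).
\end{equation}
Projecting on $E$, we see that $B$ is $\sO(\e^2\delta)$ on odd vectors. Let $B^0$ be equal to $B$ on even vectors and to $0$ on odd vectors. Then $(B^0)^2=0$ and $|B^0|^{\cO}\lesssim\e^2$. Let $\cM^0$ be obtained from $\cM$ by replacing $B$ with $B^0$, so that $\cM-\cM^0=\sO_1(\e^2\delta)$.

We now invert the maps \eqref{blocks} for $\cM^0$ on the groups with $0<|\ell^\flat|\le N^2$. Since $\langle k\rangle\tw(k)\ge1$, we have $\lip\phi_{\ell,k}\lesssim\e^2|\ell|$. So \eqref{mel} gives
\[
|1/\phi_{\ell,k}|_k\lesssim\e^{-2}\tw(k)^{-1}N^{6\tau+2}.
\]
The terms containing $B^0$ form a nilpotent map of order at most $3$ and of size $O(\e^2)$. They occur only when $|k|\lesssim N^2$. Therefore, with $C=C(\nu)$,
\begin{equation}\label{inv}
\text{the inverses have $|\cdot|_k$-norm }\lesssim N^C\e^{-2}\tw(k)^{-1}\le N^C\e^{-2}\min\{\langle k\rangle,\e^{-2}\},
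\end{equation}
where $k=0$ for the action on functions.

\smallskip\noindent\emph{Correction of $U$ and $\omega$.}
The function $\cT^{-1}F$ is odd. So there is a unique $\hat\omega\in\R^\nu$ such that
\[
G:=\cT^{-1}F+\e\,\hat\omega\cdot Y\qquad\text{satisfies}\qquad\Pi_EG=0,
\]
and $\hat\omega=\sO(\e^{19}\delta)$, $G=\sO(\e^{20}\delta)$. By \eqref{inv} the equation $\cM^0W=-\Pi_{M_1}G$ has an even solution $W=\sO(\e^{18}\delta)$ of degree at most $M_1+2$. Set
\[
U^+:=U+\Pi_{M_2}\cT W,\qquad\omega^+:=\omega+\hat\omega .
\]
Up to negligible terms and to quadratic terms of size $\sO(\e^{36}\delta^2)$, the new error $F^+$ equals
\[
F+\hat\omega\cdot D_\f U+\cL\cT W=\cT\big[\Pi^\perp_{M_1}G+(\cM-\cM^0-R-\Phi^{-1}D\circ e\,\Phi)W\big].
\]
Hence $F^+=\sO(\e^{20}\delta^2)$.

\smallskip\noindent\emph{Correction of $\beta$ and $m$.}
Let $e'=e+\sO(\e^{18}\delta)$ be the error \eqref{eK} of $(U^+,\omega^+,\beta,m)$. Thus
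\[
\rho e'=\omega^+\cdot\partial_\f\beta+h'(U^+)\circ(\id+\bj\beta)-m\rho .
\]
The derivative of the right hand side with respect to $(\beta,m)$, in the direction $(\rho\chi,\hat m)$, is
\[
\rho\big((\alpha+\hat\omega)\cdot\partial_\f\chi-\hat m\big)+\chi\,\partial_x(\rho e').
\]
By \eqref{mel} we can solve $\alpha\cdot\partial_\f\chi-\hat m=-\Pi_{M_3}e'$ with $\hat m=\sO(\e^{10}\delta)$, $\chi=\sO(\e^8\delta)$, and $\chi(-\theta)=-\chi(\theta)$ real. Set $\beta^+:=\beta+\rho\chi$ and $m^+:=m+\hat m$. The degree of $\beta^+$ is at most $2M_3$. By Taylor's formula $e^+=\sO(\e^{16}\delta^2)$.

\smallskip\noindent\emph{Correction of $\Phi$ and $\cN$.}
Let $\cM'$ and $R'$ be given by \eqref{M} and \eqref{R} for the state $(U^+,\omega^+,\beta^+,m^+,\Phi,\cN)$. By \eqref{eK} and the resolvent identity, $\cK$ has changed by $\sO_1(\e^8\delta)$. The vector $\alpha$ has changed by $\sO(\e^{10}\delta)$, and $D_\theta\Phi=\sO_1(\e^{-2})$. Hence $R'=R+\sO_1(\e^8\delta)=\sO_1(\e^2\delta)$. Let $\hat\cN$ be the part of $R'$ with $\ell^\flat=0$. By \eqref{inv} the equation
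\[
[\cM^0,\Psi]=\Pi_{M_4}R'-\hat\cN
\]
has an even solution of degree at most $M_4+4$, with $\Psi=\sO(\delta)$ and $\Psi=\sO_1(\e^{-2}\delta)$. Set $\Phi^+:=\Phi(I+\Psi)$ and $\cN^+:=\cN+\hat\cN$. By \eqref{conj2},
\[
(I+\Psi)R^+=\Pi^\perp_{M_4}R'+R'\Psi-\Psi\hat\cN-[\cM'-\cM^0,\Psi].
\]
The commutator equals $[\cM-\cM^0,\Psi]+(\hat\omega-\hat m\bj)\cdot D_\theta\Psi$. So every term on the right is $\sO_1(\e^2\delta^2)$, and \eqref{quad} follows.
\end{proof}

We iterate with $N_0:=\e^{-\ta}$ and $N_{n+1}:=N_n^{3/2}$. By Theorem \ref{initial}(i) we have $\sE(X_0)\lesssim\e^{1/4}$, which is less than $\e^{1/5}=N_0^{-\tk}$. Given $X_n$ on $\cO_n$, let $\cO_{n+1}$ be the compact subset where $X_n$ satisfies \eqref{mel} with $N=N_n$, and let $X_{n+1}:=X_n^+$ on $\cO_{n+1}$. From \eqref{quad} with $b=\tk$ we get, by induction and for small $\e$,
\begin{equation}\label{induc}
\sE(X_n)\le N_n^{-\tk},\qquad d(X_{n+1},X_n)\le N_n^{-\tk/2},\qquad d(X_n,X_0)\le2\e^{1/10}.
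\end{equation}

\subsection{Measure estimates}

\begin{lem}\label{measure}
$|\cO_0\setminus\bigcap_n\cO_n|\lesssim\e^{\ta}$.
\end{lem}

\begin{proof}
We treat $\alpha\cdot\ell$ as the divisor $\phi_{\ell,\infty}$, letting $\mu,\kappa,\zeta$ vanish at infinity. Let $b_{\ell,k}\in\R^\nu$ be the gradient of the form $\alpha_2\cdot\ell+\kappa_k-\kappa_{k+p(\ell)}$. There is $c_0>0$ such that
\begin{equation}\label{trans}
|\Delta(\ell,k)|+|b_{\ell,k}|\ge2c_0|\ell|
\end{equation}
for all Melnikov pairs and for $k=\infty$. Indeed, for $k=\infty$ this is Proposition \ref{nondeg}$(i)$. It follows for large $|\ell|$ and all $k$, because $\mu$ and $\kappa$ are bounded. It follows for bounded $\ell$ and large $|k|$, because they tend to zero. The finitely many remaining pairs are covered by Proposition \ref{nondeg}$(ii)$.

By Theorem \ref{initial}(iii) and \eqref{induc}, the divisors of $X_n$ are
\[
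\phi_{\ell,k}=\Delta(\ell,k)+\e^2b_{\ell,k}\cdot\xi+\zeta_k-\zeta_{k+p(\ell)}+q_{\ell,k},\qquad|q_{\ell,k}|^{\cO_n}\lesssim\e^{2+1/10}|\ell| .
\]
Choose $L_0$, independent of $\e$, such that $\lip\zeta_k\le c_0L_0\e^2/8$ for all $k$. Let $\cV$ be the union of the sets $\cV_\ell$ with $0<|\ell|\le L_0$, so that $|\cV|\lesssim\e^{1/2}$.

\emph{A single resonant set.} Write one of the conditions \eqref{mel} at scale $N_n$ as $|\phi_{\ell,k}|\ge\e^2\gamma$. Let $\mathcal R\subset\cO_n\setminus\cV$ be the set where it fails. We claim that $|\mathcal R|\lesssim\gamma$. If $|\Delta(\ell,k)|\ge c_0|\ell|$, then $\mathcal R$ is empty. So assume $|b_{\ell,k}|\ge c_0|\ell|$. If $|\ell|\le L_0$ and $k$ is finite, the divisors of $X_n$ and $X_0$ differ by $O(\e^{2+1/10}\tw(k))$. Then Theorem \ref{initial}(iv) shows that $\zeta_k=\zeta_{k+p(\ell)}=0$ on $\mathcal R$. If $|\ell|>L_0$, then $\lip(\zeta_k-\zeta_{k+p(\ell)})\le c_0\e^2|\ell|/4$. In all cases $\phi_{\ell,k}-\e^2b_{\ell,k}\cdot\xi$ has Lipschitz constant at most $c_0\e^2|\ell|/2$ on $\mathcal R$. So $\mathcal R$ meets each line parallel to $b_{\ell,k}$ in a set of diameter $\lesssim\gamma$, and the claim follows from Fubini's theorem.

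\emph{Summability.} Let $N=N_n$ and $K:=\e^{-2}N^{\tau+1}$. Since $|r_k|\lesssim\langle k\rangle^{-1}$, for $|k|\ge K$ the second condition in \eqref{mel} follows from the first. Moreover $\sum_{|k|<K}\tw(k)\lesssim\log K+N^{\tau+1}\lesssim N^{\tau+1}$. Thus
\[
|\cO_n\setminus(\cO_{n+1}\cup\cV)|\lesssim N^{2\nu}(N^{-\tau}+N^{1-2\tau})\lesssim N_n^{-1}.
\]
It remains to sum over $n$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{cube}]
Fix $\e$ small. If $\sE(X_n)=O(N_n^{-b})$ as $n\to\infty$ for some $b\ge\tk$, then \eqref{quad} gives the same with $(4b-2\sigma)/3\ge b+2/3$ in place of $b$. So $\sE(X_n)$ and $d(X_{n+1},X_n)$ are $O(N_n^{-b})$ for every $b$. The increments have degree at most $N_{n+1}$. Hence $X_n$ converges in all norms on $\bigcap\cO_n$, to a state with $F=e=R=0$. The same rate of convergence and \eqref{mel} show that the limit divisors do not vanish. The estimates on $U$ and $\omega$ follow from Theorem \ref{initial} and \eqref{induc}.

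Finally we remove the $\xi$ such that $|\omega\cdot\ell|<\e^3|\ell|^{-\nu-1}$ for some $\ell\ne0$. By Proposition \ref{nondeg}$(i)$, the analogue of \eqref{trans} holds for $\overline\omega\cdot\ell$ and $\omega_2\cdot\ell$. So these $\xi$ have measure $\lesssim\e$. With Lemma \ref{measure} this gives the bound on $|\cQ\setminus\cO_\infty|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}$(i)$]
Let $\Sigma:=(0,1]^\nu\setminus(0,1/4]^\nu$. For each large $n$ choose finitely many disjoint closed cubes in $\Sigma\setminus\cH$ which fill $\Sigma$ up to measure $1/n$. Apply Theorem \ref{cube} to them, with $s_0=n$ and $\eta$ small. For $\e$ less than some $\e_n$ we obtain a set $\Sigma_{n,\e}\subset\Sigma$ with $|\Sigma\setminus\Sigma_{n,\e}|\le2/n$, on which
\[
\|U-\e U_1\|_n\le\e^{3/2},\qquad|\omega-\overline\omega-\e^2\omega_2|\le\e^{5/2}.
\]
Choose $n(i)\to\infty$ so slowly that $2^{-i}<\e_{n(i)}$ for large $i$. The union $\mathfrak A$ of the disjoint sets $4^{-i}\Sigma_{n(i),2^{-i}}$ has the properties in Theorem \ref{T1}.

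By \eqref{conj2} we have $\cT^{-1}\cL\cT=\cM$, and $\cT(\f)^{\pm1}$ are real and uniformly bounded on each $H^s_0(\T)$. Put $\mathcal G(\f):=\cT(\f)\operatorname{diag}(e^{\ii\tl(k)\cdot\f})$. The linearized equation takes the form in Theorem \ref{T2}, with $d_k=mk+r_k$. Now \eqref{MY} reads $\cM Y_i=0$. So $B$ vanishes on odd vectors, its range consists of odd vectors, and $B^2=0$. By \eqref{blocks}, $\cM$ is then injective on the harmonics outside $E$, so the $Y_i$ are supported in $E$. Therefore $y_S(t)=y_S(0)-\ii tBy_S(0)$, where $By_S(0)$ is a combination of the vectors $\Pi_EY_i$. The map $\mathcal G$ sends these vectors to the functions $\e^{-1}D_{\f_i}U$. This proves Theorem \ref{T2}.
\end{proof}

\section{The obstruction at order four}\label{sec7}

\begin{proof}[Proof of Theorem \ref{T3}$(ii)$]
Let $\{j,j'\}=\{1,3\}$ with $2,j'\in S^+$, and suppose that such a sequence exists. Here $\xi$ is not rescaled, and $\e:=\sqrt{|\xi|}$. Write \eqref{form} as $u=v+o(\e)$ and put
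\[
z(t):=u_j+\frac12\sum_{j_1+j_2=j}g(j_1,j_2)u_{j_1}u_{j_2}=v_j+o(\e).
\]
The coefficients $g(j_1,j-j_1)$ are bounded in $j_1$. When we differentiate using \eqref{DP2}, the quadratic terms cancel by the definition of $g$. We get
\begin{equation}\label{zeq}
-\ii\dot z-\lambda(j)z=\sum_{j_1+j_2+j_3=j}\Big(4\tc\lambda(j)-\frac12\lambda(j_1+j_2)g(j_1+j_2,j_3)\Big)u_{j_1}u_{j_2}u_{j_3}+O(\e^4),
\end{equation}
where the second coefficient is absent if $j_1+j_2=0$. The cubic form is bounded on $H^1$. So we may replace $u$ by $v$ in it, with an error $o(\e^3)$ uniform in $t$. On resonant triples its coefficient is the one in \eqref{C}.

Let $\omega_*:=\omega\cdot(2\tl(2)-\tl(j'))=\lambda(j)+O(\e^2)$. Multiply \eqref{zeq} by $e^{-\ii\omega_*t}$, average over $[0,T]$ and let $T\to\infty$. By rational independence $v_j$ does not contain the frequency $\omega_*$. Hence, after an integration by parts, the modulus of the left hand side has upper limit at most $|\omega_*-\lambda(j)|\,o(\e)=o(\e^3)$. On the right only the triples $(2,2,-j')$, in any order, have frequency $\omega_*$. By \eqref{BF} they give
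\[
12\,\tc\,\lambda(j)\,|v_2|^2|v_{j'}| ,
\]
whose modulus is $\gtrsim\e^3$. This is a contradiction. A set of density one at the origin contains sequences $\xi\to0$ with bounded ratios, so the conclusion of Theorem \ref{T1} fails.
\end{proof}

\appendix

\section{Non-degeneracy conditions}\label{appA}

In this appendix $|\cdot|$ is the absolute value $|\cdot|_3$ of Definition \ref{adm}, with $|3|=1/3$. For $\tc=0$ it is the usual $3$-adic absolute value on $\Q$. Lipschitz constants of functions on $\Z$ refer to it, and congruences are modulo $3$. Note that $1+j^2$ and $4+j^2$ are units for all integers $j$.

By \eqref{Tjk} and \eqref{forms}, for $k\in S^+$ and $j\in\Z$,
\begin{equation}\label{dOm}
\partial_{\xi_k}\Omega_j=\frac29(1+k^2)\big(\Theta_k(j)+\delta_{|j|k}\,\vartheta_k\,j\big)+24\tc\lambda(j),\qquad\partial_{\xi_k}m_2=\frac29(1+k^2)\cdot3+24\tc,
\end{equation}
where
\[
\Theta_k(j):=\frac{3j(4+j^2)(2+j^2+k^2)}{Q_+Q_-},\qquad\vartheta_k:=(4+k^2)\Big(\frac{3-k^2}{k^2(3+k^2)}-\frac{54\,\tc}{(1+k^2)^2}\Big).
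\]
The two terms of $\vartheta_k$ have absolute values $|k|^{-2}$ and $|27\tc|$. These are different by admissibility. Hence
\begin{equation}\label{theta}
|\vartheta_k|\ge|k|^{-2}.
\end{equation}
Call $\psi:\Z\to\Q$ \emph{small} if $\psi(0)=0$, $\psi$ is $1$-Lipschitz and $|\psi|\le1/3$ everywhere.

\begin{lem}\label{adic}
$(i)$ If $3\mid k$, then $\Theta_k$ is $3$-Lipschitz. If $3\nmid k$, then $\Theta_k-\id$ is small.

\noindent$(ii)$ The functions $3\mu$ and $\psi_0:=\id-2\mu$ are small, and $|\psi_0(n)-\psi_0(n')|=|n-n'|$ if $n\equiv n'$.
\end{lem}

\begin{proof}
A function bounded by $1$ is $1$-Lipschitz as soon as it is so on each residue class. On a class, such functions are stable under products and under inversion of units.

If $j\equiv\pm k$, then $Q_\pm/3=1\pm jk+(j\mp k)^2/3\equiv1+k^2$ is a unit. Its difference quotient on this class is the integer $(j+j'\pm k)/3$. If $j\not\equiv\pm k$, then $Q_\pm\equiv(j\mp k)^2\equiv1$.

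For $3\mid k$ it follows that $3\Theta_k$ is bounded by $1$ and $1$-Lipschitz. For $3\nmid k$ at most one of $Q_\pm$ is divisible by $3$, so the same holds for $\Theta_k$ itself. In this case $\Theta_k(j)\equiv j$. This is clear if $3\mid j$. Otherwise it follows from $4+j^2\equiv2$, $2+j^2+k^2\equiv1$ and $Q_+Q_-/3\equiv2$.

For $(ii)$, note that $\psi_0(j)=j(j^2-1)/(1+j^2)\equiv0$. The difference quotient of $\mu$ is
\[
\frac{1-nn'}{(1+n^2)(1+n'^2)}.
\]
It is congruent to $0$ or $1$ when $n\equiv n'$. So the difference quotient of $\psi_0$ is then a unit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
Suppose that one of the forms vanishes identically. Part $(i)$ concerns the kernel of a matrix with entries in $\Q(\tc)$, so there we may take $\ell\in\Q(\tc)^\nu$, and we put $n=n'=0$. In part $(ii)$ we call the Melnikov pair $(\ell,n)$ and put $n'=n+p(\ell)$. We index the components of $\ell$ by $S^+$ and define
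\[
\mathsf L(\psi):=\sum_{j\in S^+}\ell_j\psi(j)+\psi(n)-\psi(n'),\qquad \mathsf Z:=\max_{j\in S^+}|j\ell_j|>0 .
\]
Since $|n-n'|\le \mathsf Z$, we have $|\mathsf L(\psi)|\le C\mathsf Z$ for every $C$-Lipschitz $\psi$ with $\psi(0)=0$. The three hypotheses $\overline\omega\cdot\ell=0$, $\overline\alpha\cdot\ell=0$ and $\Delta(\ell,n)=0$ give respectively
\begin{equation}\label{three}
\mathsf L(\lambda)=0,\qquad\quad\mathsf L(\mu)=0,\qquad\quad\mathsf L(\id)=\mathsf L(\mu)=0 .
\end{equation}
Differentiate the vanishing form with respect to $\xi_k$, using \eqref{dOm}. The terms with the factor $24\tc$ cancel by \eqref{three}. What remains is $\vartheta_kk\ell_k=-\mathsf L(\Theta_k)$, with the additional term $3\mathsf L(\id)$ on the right in the second case. By \eqref{theta},
\begin{equation}\label{key}
|k\ell_k|\le|k|^2\max\{|\mathsf L(\Theta_k)|,\mathsf Z/3\},\qquad k\in S^+ .
\end{equation}
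If $3\mid k$, then $|k|^2\le1/9$ and $|\mathsf L(\Theta_k)|\le3\mathsf Z$. Hence
\begin{equation}\label{mult}
|k\ell_k|\le \mathsf Z/3\qquad\text{for }k\in S^+,\ 3\mid k .
\end{equation}

We claim that $|\mathsf L(\psi)|\le \mathsf Z/3$ for every small $\psi$. Each term $\ell_j\psi(j)$ satisfies this bound: for $3\mid j$ by \eqref{mult} and $|\psi(j)|\le|j|$, and for $3\nmid j$ because $|\ell_j|\le \mathsf Z$. It remains to bound $\psi(n)-\psi(n')$ in case $(ii)$. If $n\not\equiv n'$, then $\mathsf Z\ge1$ and we use $|\psi|\le1/3$. If $n\equiv n'$, then $\mathsf L(\psi_0)=0$ and Lemma \ref{adic}$(ii)$ give
\[
|n-n'|=|\psi_0(n)-\psi_0(n')|=\Big|\sum_j\ell_j\psi_0(j)\Big|\le \mathsf Z/3,
\]
and we use that $\psi$ is $1$-Lipschitz. The claim is proved.

By \eqref{three}, $\mathsf L(\id)$ equals $-\mathsf L(3\mu)$, or $\mathsf L(\psi_0)$, or $0$. So $|\mathsf L(\id)|\le \mathsf Z/3$. For $3\nmid k$, Lemma \ref{adic}$(i)$ now gives $|\mathsf L(\Theta_k)|\le \mathsf Z/3$, and by \eqref{key} $|k\ell_k|\le \mathsf Z/3$. Together with \eqref{mult} this says $\mathsf Z\le \mathsf Z/3$, a contradiction.
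\end{proof}

\section{Technical Lemmata}\label{appB}

We recall the classical tame estimates in the norms of $C^s(\T^\nu)$, $s\ge1$ (see \cite{Ham} and the appendix of \cite{Airy}). For smooth $G$ and $|U|_{C^0}\le1$ one has $|G(U)|_{C^s}\lesssim_s1+|U|_{C^s}$. If $|\bj\beta|_{C^1}\le1/2$, the map $\id+\bj\beta$ has an inverse $\id+\bj\tilde\beta$, and
\[
|\tilde\beta|_{C^s}\lesssim_s|\beta|_{C^s},\qquad|W\circ(\id+\bj\beta)|_{C^s}\lesssim_s|W|_{C^s}+|\beta|_{C^s}|W|_{C^1}.
\]
Differences and Taylor remainders of these maps are integrals of products of expressions of the same kind, with one or two more derivatives. This applies in particular to differences between two values of $\xi$. The norms $C^s$ and the weighted $\ell^1$ norms of the Fourier coefficients are equivalent up to the loss of $\nu+1$ derivatives. So the same estimates hold for $\|\cdot\|_s$, with a loss which depends only on $\nu$.

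\begin{lem}\label{tame}
There is $\sigma_0=\sigma_0(\nu)$ such that the following holds for $s_0\ge\sigma_0$ and $\e$ small. If $X$ has degree at most $M$, $M\ge1$, and $d(X,X_0)\le3\e^{1/10}$, then for all $s$
\begin{gather*}
\|F\|_s+\|e\|_s+\|\Phi^{\pm1}\|_s+\|(D\pm\ii\rho)^{-1}\|_{s,1}+\|\cK\|_{s,1}+\e^2\|R\|_{s,1}\lesssim_sM^{s+\sigma_0},\\
\|\cB^{\pm1}W\|_s+\|\cT^{\pm1}W\|_s\lesssim_sM^{\sigma_0}\big(\|W\|_{s+\sigma_0}+M^s\|W\|_{\sigma_0}\big).
\end{gather*}
\end{lem}

\begin{proof}
By Theorem \ref{initial} the quantity
\[
\e^{-1}\|U\|_s+\e^{-1}\|\beta\|_s+\|\Phi\|_s+\e^2\|\Phi-I\|_{s,1}+\|\cN\|_{s,1}
\]
is bounded for $s\le s_0$. By the bound on the degree it is $\lesssim_sM^s$ for all $s$. Let $\Phi_0$ be the operator of the state $X_0$. Then $\Phi=\Phi_0(I+\Phi_0^{-1}(\Phi-\Phi_0))$ and $D\pm\ii\rho=(D\pm\ii)(I\pm\ii(D\pm\ii)^{-1}\beta_x)$ are inverted by \eqref{neumann}. The other objects are obtained from these by a fixed number of products, derivatives and compositions. We apply \eqref{prod} and the estimates above.
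\end{proof}

\begin{proof}[Proof of Lemma \ref{hill}]
The left hand side of the first equation in \eqref{hill1} defines a real self-adjoint operator $\mathsf H_t$ on $\ell^2(\Z)$ with compact resolvent. An eigenvector gives a solution $y=\sum\psi_ne^{\ii(t+n)x}$ of the Hill equation
\[
-y''+\Big(\sum q_ne^{\ii nx}\Big)y=\cE y
\]
with Floquet multiplier $e^{2\pi\ii t}$. For a multiple eigenvalue the monodromy matrix would be $e^{2\pi\ii t}I$. This is impossible, since its determinant is $1$ and $2t\notin\Z$. So all eigenvalues are simple.

A simple isolated eigenvalue and its projector depend analytically on the parameters \cite{Kato}. Thus the eigenpair $(t^2,\delta_{n0})$ at $q=0$ continues along the segment from $0$ to $q$ to a real normalized eigenpair $(\cE(t),\psi(t))$, analytic in $(t,q)$. The shifted vectors $\psi_{\cdot-n'}(t+n')$ are eigenvectors of $\mathsf H_t$. Their eigenvalues $\cE(t+n')$ are distinct, because they are distinct at $q=0$ and cannot cross. This gives \eqref{hill1}.

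For bounded $t$, the bounds \eqref{hill2} and those on the derivatives follow from compactness. The decay in $n$ is obtained by iterating the eigenvalue equation and its derivative.

For large $|t|$, let $t$ and $q$ vary in complex neighborhoods of fixed small radius. For $n\neq0$ we have
\[
|(t+n)^2-t^2|=|n||n+2t|\ge2c|t|,\qquad c=c(\eta')>0 .
\]
On the circle $|z-t^2|=c|t|$ expand $(\mathsf H_t-z)^{-1}$ in a Neumann series in $q$, on the space $\ell^1$ with weight $e^{|n|}$. The spectral projector then differs by $O(|t|^{-1})$ from the projector on $\delta_{n0}$. This gives the bound on $\psi$. The bound on $\cE-t^2$ follows from the equation for $n=0$, and the derivatives are bounded by Cauchy's estimates.

Finally, $|\cE(t+n)-\cE(t)|\ge1$ when $|n||n+2t|$ is large. The remaining triples $(n,t,q)$ form a compact set on which this difference does not vanish.
\end{proof}

\end{document}
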